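\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{numtheorem}[1]{\medskip\noindent{\bf Theorem~#1.}\em}{\medskip}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tb}{\widetilde{\beta}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}

\title{Iterated Betti numbers beyond the extremal ones}
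\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Babson, Novik and Thomas identified the extremal Betti numbers of a
Stanley--Reisner ideal with the corner entries of the triangles of
symmetric and exterior iterated Betti numbers. We extend their theorem
beyond the corners. Over any infinite field, an iterated Betti number
of either kind is an explicit nonnegative combination of graded Betti
numbers, minus correction terms that are ranks read off from the
minimal free resolution. A second formula uses the homology of links.
The resulting upper bounds are sharp, and we determine exactly when
they are attained. We prove the conjecture that the two triangles of a
Buchsbaum complex coincide, and show that this fails for isolated
singularities. Finally, we find all positions in which the conjectured
inequality between the two triangles is valid.
\end{abstract}
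\maketitle

\section{Introduction}

The aim of this paper is to compute the iterated Betti numbers of a
simplicial complex from the minimal free resolution of its
Stanley--Reisner ideal. Babson, Novik and Thomas \cite{BNT} did this
for the extremal ones. We treat the symmetric and the exterior numbers
by one argument, and use it to settle the two conjectures of
\cite{BNT} that compare them.

Let $\kk$ be an infinite field of any characteristic, let
$S=\kk[x_1,\dots,x_n]$, and let $\m=\langle x_1,\dots,x_n\rangle$.
For a simplicial complex $\Gamma\subseteq 2^{[n]}$ with
$\emptyset\in\Gamma$, write $\kk[\Gamma]=S/I_\Gamma$ for its face ring,
$\Gamma^*$ for its Alexander dual, and $\Delta^e(\Gamma)$ for its
exterior algebraic shifting. Graded Betti numbers are denoted by
$\beta_{j,l}$, and reduced topological Betti numbers over $\kk$ by
$\tb_j$. We set $\binom ab=0$ unless $0\le b\le a$. Throughout,
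$\theta_1,\theta_2,\dots$ are generic linear forms.

\begin{definition}[\cite{BNT,DR}]
Given a homogeneous ideal $I$, put $J_0=I$ and
$J_i=\theta_iS+(J_{i-1}:\m^\infty)$. The \emph{symmetric iterated
Betti numbers} are $b_{i,r}(I)=\dim H^0_\m(S/J_i)_r$, and
$b_{i,r}(\Gamma)=b_{i,r}(I_\Gamma)$. The \emph{exterior iterated Betti
number} $b^e_{i,r}(\Gamma)$ counts the facets $F$ of
$\Delta^e(\Gamma)$ with $|F|=i$, $[i-r]\subseteq F$ and
$i-r+1\notin F$.
\end{definition}

In characteristic zero, $b_{i,r}(\Gamma)$ counts the same kind of
facets in the symmetric shifting $\Delta(\Gamma)$
\cite[Thm.~4.1]{BNT}. We write $b^{(e)}$ in statements that hold for
both versions. Since $b^{(e)}_{i,0}(\Gamma)$ is $1$ for
$i=\dim\Gamma+1$ and $0$ otherwise, the entries of interest are those
with $1\le r\le i$. The following facts are known in characteristic
zero.
\begin{enumerate}
\item[1.] The number $\beta_{j,j+r}(\kk[\Gamma])\ne0$ is
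\emph{extremal} if all other $\beta_{j',j'+r'}(\kk[\Gamma])$ with
$j'\ge j$ and $r'\ge r$ vanish. In this case it equals both
$b_{n-j,r}(\Gamma)$ and $b^e_{n-j,r}(\Gamma)$, and these are exactly
the corner entries of the two triangles
\cite[Thms.~5.3 and 7.4]{BNT}. This builds on \cite{AH,BCP}.
\item[2.] If $\Gamma$ is sequentially Cohen--Macaulay, then both
triangles equal its $h$-triangle \cite{D}, \cite[Prop.~7.7]{BNT}.
\item[3.] If $\Gamma$ is Buchsbaum, then its symmetric numbers are
determined by its face numbers and homology \cite{N,Sch}. It was
conjectured in \cite[Conj.~7.8]{BNT} that the exterior numbers are the
same.
\end{enumerate}
Two other lines of work are close to ours. Miller, Novik and Swartz
\cite{MNS} computed the local cohomology of generic linear sections of
$\kk[\Gamma]$ in negative degrees, whereas iterated Betti numbers live
in nonnegative degrees. The papers \cite{CHH,KK} bound graded Betti
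numbers from above by generic annihilator numbers; our inequalities
run in the opposite direction.

Say that a minimal graded free resolution $\FF$ \emph{splits at
$(j,t)$} if both maps $\FF_{j+1}\to\FF_j\to\FF_{j-1}$ become zero once
all basis elements of degree less than $t$ are discarded. Our first
result extends Fact~1 to all entries. The integers $\kappa_{d,r}$ in
it are ranks of explicit matrices made from the differentials of the
resolution of $\kk[\Gamma]$.

\begin{numtheorem}{\ref{thm:betti}}
Let $1\le r\le i<n$, and put
$B_{i,r}=\sum_l\binom{l-r-1}{n-i-1}\beta_{n-i,l}(\kk[\Gamma])$. Then
\[
b^{(e)}_{i,r}(\Gamma)=B_{i,r}-\kappa^{(e)}_{i+1,r}
-\bigl(\kappa^{(e)}_{i,r-1}-\kappa^{(e)}_{i,r}\bigr)\le B_{i,r}.
\]
In either version, equality holds if and only if the minimal free
resolution of $\kk[\Gamma]$ splits at $(n-i,n-i+r)$.
\end{numtheorem}

At an extremal position the sum has one term and the splitting is
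automatic, which gives Fact~1. The symmetric statement holds for all
homogeneous ideals (Theorem~\ref{thm:ideals}).

Our second result uses ranks $\rho_{d,r}$ made from the resolution of
$I_{\Gamma^*}$. Let $\Gamma_{>s}$ be the order complex of the poset of
faces of $\Gamma$ with more than $s$ vertices.

\begin{numtheorem}{\ref{thm:links}}
Let $1\le r\le i\le n$, and put
$L_{i,r}=\sum_{\sigma\in\Gamma}\binom{i-1-|\sigma|}{r-1}\tb_{r-1}(\lk\sigma)$.
Then
\[
b^{(e)}_{i,r}(\Gamma)=L_{i,r}-\rho^{(e)}_{i,r-1}
-\bigl(\rho^{(e)}_{i+1,r}-\rho^{(e)}_{i,r}\bigr)\le L_{i,r}.
\]
In either version, equality holds if and only if
$\tb_{r-1}(\Gamma_{>i-r})=\sum_{|\sigma|\le i-r}\tb_{r-1}(\lk\sigma)$.
\end{numtheorem}

For $i\le\dim\Gamma$ this bound is attained whatever values are
prescribed for the total Betti numbers of links that enter it
(Proposition~\ref{prop:sharp}). We then compare the two versions.

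\begin{numtheorem}{\ref{thm:buchsbaum}}
If $\Gamma$ is Buchsbaum, or more generally if all its pure skeleta
are Buchsbaum, then $b_{i,r}(\Gamma)=b^e_{i,r}(\Gamma)$ for all
$0\le r\le i$.
\end{numtheorem}

This proves the conjecture in Fact~3 and includes the equality of the
two triangles in Fact~2. In every dimension at least three it fails
for some complex with isolated singularities
(Proposition~\ref{prop:isolated}). Conjecture~7.6 of \cite{BNT} asserts
that $b_{i,r}\le b^e_{i,r}$ always. It is false, and its exact range is
as follows.

\begin{numtheorem}{\ref{thm:positions}}
Let $0\le r\le i$. The equality $b_{i,r}=b^e_{i,r}$ holds for all
complexes if and only if $r\in\{0,1,i\}$. The inequality
$b_{i,r}\le b^e_{i,r}$ holds for all complexes if and only if
$r\in\{0,1,i-1,i\}$.
\end{numtheorem}

Section~\ref{sec:ranks} reduces both versions to ranks of generic
matrices. Section~\ref{sec:diagrams} introduces the diagrams of vector
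spaces on which all later proofs rest. The two formulas are proved in
Sections~\ref{sec:betti} and \ref{sec:links}, and
Section~\ref{sec:compare} contains the comparison.

\section{Algebraic shifting and generic ranks}\label{sec:ranks}

In this section we express the iterated Betti numbers through simpler
invariants. Write $\theta_a=\sum_v\theta_{av}x_v$. By genericity, all
minors of $(\theta_{av})$ are nonzero. Let $\kk\{\Gamma\}$ be the
exterior face ring of $\Gamma$, and let
$\theta_F=\bigwedge_{a\in F}\theta_a$. Recall that
$F\in\Delta^e(\Gamma)$ if and only if the image of $\theta_F$ in
$\kk\{\Gamma\}$ is not in the span of the $\theta_G$ with $|G|=|F|$
and $G$ lexicographically smaller than $F$. The complex
$\Delta^e(\Gamma)$ is shifted \cite{BK}.

Fix $d\ge1$. For $\sigma\subseteq[n]$, let $\kk[\sigma]$ be the
polynomial ring on the variables $x_v$, $v\in\sigma$, and let
$\Pi_\sigma\subseteq\kk^\sigma$ be the common zero set of
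$\theta_1,\dots,\theta_{d-1}$. It has dimension
$\max(|\sigma|-d+1,0)$. For $|F|=d$, choose a vector $z_F$ spanning
$\Pi_F$.

\begin{definition}
For $0\le r\le d$, let $N_{d,r}$ be the dimension of the span of the
functionals $g\mapsto g(z_F)$ on $\kk[\Gamma]_r$, where $F\in\Gamma$
and $|F|=d$. Let $N^e_{d,r}$ be the rank of multiplication by
$\theta_{[d-r]}$ from $\kk\{\Gamma\}_r$ to $\kk\{\Gamma\}_d$.
\end{definition}

Both numbers depend only on the faces of $\Gamma$ of size $d$.

\begin{lemma}\label{lem:points}
Let $|\sigma|\ge d\ge r$. A form of degree $r$ that vanishes at $z_F$
for every $d$-subset $F$ of $\sigma$ vanishes on $\Pi_\sigma$.
\end{lemma}

\begin{proof}
This is clear for $|\sigma|=d$. For $|\sigma|>d$, the form vanishes by
induction on each $\Pi_{\sigma\setminus v}$, $v\in\sigma$. These are
more than $r$ distinct hyperplanes of $\Pi_\sigma$.
\end{proof}

\begin{lemma}\label{lem:recurrence}
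For $1\le r\le i\le n$ we have
$b^{(e)}_{i,r}(\Gamma)=N^{(e)}_{i,r}-N^{(e)}_{i,r-1}-N^{(e)}_{i+1,r}$.
\end{lemma}

\begin{proof}
The $d$-sets containing $[d-r]$ form an initial lexicographic segment,
so $N^e_{d,r}$ counts those that lie in $\Delta^e(\Gamma)$. Hence
$N^e_{i,r}-N^e_{i,r-1}$ counts the faces $F$ of size $i$ with
$[i-r]\subseteq F$ and $i-r+1\notin F$. By shiftedness, such an $F$
fails to be a facet exactly when $F\cup\{i-r+1\}$ is a face. This
happens $N^e_{i+1,r}$ times.

For the symmetric version, let
$\Theta=\langle\theta_1,\dots,\theta_{d-1}\rangle$ and let $A_d$ be
$\kk[\Gamma]/\Theta$ modulo its $\m$-torsion. The cokernel of the
injection $\kk[\Gamma]\to\bigoplus_{\sigma\in\Gamma}\kk[\sigma]$ is
$\mathbb Z^n$-graded, so it has a finite filtration by shifts of rings
$\kk[\tau]$. On each $\kk[\tau]$ the forms
$\theta_1,\dots,\theta_{d-1}$ are a regular sequence or generate the
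maximal ideal. Thus the first Koszul homology of the cokernel has
finite length, and so does the kernel of
$\kk[\Gamma]/\Theta\to\bigoplus_\sigma\kk[\Pi_\sigma]$. The summand
$\kk[\Pi_\sigma]$ is $\kk$ if $|\sigma|<d$ and has no $\m$-torsion
otherwise. Therefore $A_d$ is the image of $\kk[\Gamma]$ in
$\bigoplus_{|\sigma|\ge d}\kk[\Pi_\sigma]$.

It follows that $\theta_d$ is a nonzerodivisor on $A_d$, and by
Lemma~\ref{lem:points} that $\dim(A_d)_r=N_{d,r}$ for $r\le d$. By
induction on $i$ we have $S/J_i=A_i/\theta_iA_i$, and the quotient of
this ring by its $\m$-torsion is $A_{i+1}$. Now take dimensions in
degree $r$.
\end{proof}

Kalai \cite{K85} observed that $K_{3,3}$ distinguishes
hyperconnectivity from planar rigidity. Our running example is its
Alexander dual.

\begin{example}\label{ex}
Let $D\ge4$ and $n=D+2$. Call a pair in $[n]$ a \emph{nonedge} unless
it joins $\{1,2,3\}$ to $\{4,5,6\}$. Let $\Sigma_D$ consist of all
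subsets of $[n]$ of size less than $D$ and the complements of the
nonedges. We claim that
\begin{equation}\label{eq:example}
N_{D,r}=\tbinom{r+2}2\ \ (r\le D-2),\qquad
N^e_{D,r}=\tbinom{r+2}2\ \ (r\le D-3),\qquad
N^e_{D,D-2}=\tbinom D2-1.
\end{equation}

Let $d=D$ and $r\le D-2$. The equations $x_a=0$ define $n$ generic
lines in the projective plane of $\Pi_{[n]}$, and the points $z_F$ are
the intersections $x_a=x_b=0$ for nonedges $ab$. Suppose a form of
degree $r$ vanishes at all of them. For $a\ge7$ it vanishes at $n-1>r$
points of the line $x_a=0$, so it is divisible by $x_7\cdots x_n$. The
quotient has degree at most $2$ and vanishes at the vertices of two
generic triangles. These are six generic points, so the form is zero.

In the exterior algebra, the wedge pairing identifies the multiples of
$\theta_{[D-r]}$ of degree $n-2$ with the alternating forms $\phi$ on
$Y=S_1/\langle\theta_1,\dots,\theta_{D-r}\rangle$, a space of dimension
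$r+2$. The coefficient of $[n]\setminus\{a,b\}$ is $\pm\phi(x_a,x_b)$,
and the $x_a$ are in general position in $Y$. If $\phi$ vanishes on all
nonedges, then $x_7,\dots,x_n$ lie in its radical. So $\phi$ is a form
on a space of dimension $\max(r-D+6,0)$ that vanishes on
$\langle x_1,x_2,x_3\rangle$ and on $\langle x_4,x_5,x_6\rangle$. For
$r\le D-3$ this forces $\phi=0$. For $r=D-2$ these subspaces are
distinct hyperplanes $\ker\alpha$ and $\ker\alpha'$, and the solutions
are the multiples of $\alpha\wedge\alpha'$. This proves
\eqref{eq:example}.

For $\Sigma_4$ the remaining ranks are
$N^{(e)}_{4,3}=N^{(e)}_{4,4}=6$ and $N^{(e)}_{d,r}=\binom{6-d+r}r$ for
$d\le3$. The nonzero rows of its triangles are
\[
\begin{array}{c|ccccc}
b&0&1&2&3&4\\ \hline
3&0&0&0&4&\\
4&1&2&3&0&0
\end{array}
\qquad\qquad
\begin{array}{c|ccccc}
b^e&0&1&2&3&4\\ \hline
3&0&0&1&4&\\
4&1&2&2&1&0
\end{array}
\]
\end{example}

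\section{Two families of diagrams}\label{sec:diagrams}

In this section we realize each iterated Betti number as the rank of a
map between homology groups.

A \emph{diagram} $W$ consists of vector spaces $W_\sigma$,
$\sigma\subseteq[n]$, and compatible maps $W_\sigma\to W_\tau$ for
$\sigma\subseteq\tau$. In a \emph{codiagram} the maps go the other way.
These are the left and right modules over the incidence algebra of
$2^{[n]}$, and all tensor products of a codiagram with a diagram are
taken over this algebra. If $X$ is a difference of two simplicial
complexes, $\kk_X$ denotes the diagram or codiagram that has $\kk$ on
the members of $X$, identity maps between them, and zero elsewhere.

Let $\down\sigma$ and $\up\sigma$ be the families of subsets and of
supersets of $\sigma$. The codiagrams $\kk_{\down\sigma}$ and the
diagrams $\kk_{\up\sigma}$ are projective. We have
$\kk_{\down\sigma}\otimes W=W_\sigma$, and
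$\kk_\Gamma\otimes\kk_{\up\sigma}$ is $\kk$ if $\sigma\in\Gamma$ and
zero otherwise. Put
\[
H_j(\Gamma;W)=\Tor_j(\kk_\Gamma,W).
\]

In $V_a=\kk^a$, consider the vectors
$p_v=(\theta_{1v},\dots,\theta_{av})$, $v\in[n]$. They are in general
position. Write $V_a/\sigma$ for the quotient of $V_a$ by the $p_v$
with $v\in\sigma$.

\begin{definition}
Let $d\ge1$ and $0\le r\le d$. For $|\sigma|<d-r$ set
\[
W(d,r)_\sigma=\textstyle\bigwedge^r(V_{d-1}/\sigma),\qquad
W^e(d,r)_\sigma=\Sym^r(V_{d-r}/\sigma),
\]
and let both be zero for $|\sigma|\ge d-r$. The maps are the natural
surjections.
\end{definition}

Both spaces have dimension $\binom{d-1-|\sigma|}r$. From here to the
end of Section~\ref{sec:links} we drop the superscript $e$ in
statements that hold in both versions.

\begin{lemma}\label{lem:ses}
For $1\le r\le i$ there is an exact sequence of diagrams
\[
0\to W(i,r-1)\to W(i+1,r)\to W(i,r)\to0.
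\]
\end{lemma}

\begin{proof}
All three diagrams vanish for $|\sigma|>i-r$, so let $|\sigma|\le i-r$.
Put $a=i-1$ in the symmetric version and $a=i-r$ in the exterior one.
Since $|\sigma|\le a$, the last basis vector $\varepsilon$ of $V_{a+1}$
is nonzero in $V_{a+1}/\sigma$, and the quotient by it is $V_a/\sigma$.
Multiplication by $\varepsilon$ gives the exact sequences
\begin{gather*}
0\to\textstyle\bigwedge^{r-1}(V_a/\sigma)\to\bigwedge^r(V_{a+1}/\sigma)
\to\bigwedge^r(V_a/\sigma)\to0,\\
0\to\Sym^{r-1}(V_{a+1}/\sigma)\to\Sym^r(V_{a+1}/\sigma)
\to\Sym^r(V_a/\sigma)\to0,
\end{gather*}
which are natural in $\sigma$.
\end{proof}

\begin{theorem}\label{thm:rank}
For $1\le r\le i\le n$, and in both versions,
\[
b_{i,r}(\Gamma)=
\rk\bigl(H_r(\Gamma;W(i,r-1))\to H_r(\Gamma;W(i+1,r))\bigr).
\]
\end{theorem}

For the proof, put
$\eta_{d,r}=\sum_{j=0}^r(-1)^{r-j}\dim H_j(\Gamma;W(d,r))$ and
\begin{equation}\label{eq:chi}
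\chi_{d,r}=[t^r]\,(1-t)^{d-1}\sum_j\dim\kk[\Gamma]_j\,t^j
=[t^r]\,(1+t)^{r-d}\sum_{\sigma\in\Gamma}t^{|\sigma|},
\end{equation}
where $[t^r]$ extracts a coefficient. The two expressions agree because
a face of size $j\le r$ contributes
$(r-d)(r-d-1)\cdots(j-d+1)/(r-j)!$ to each.

\begin{lemma}\label{lem:euler}
In both versions, $N_{d,r}=\chi_{d,r}-\eta_{d,r}$.
\end{lemma}

\begin{proof}
We construct an exact sequence
$Q_{r+1}\to Q_r\to\dots\to Q_0\to W(d,r)\to0$ in which the $Q_j$ are
projective diagrams. In both versions,
$Q_{r+1}=\bigoplus_{|F|=d}\kk_{\up F}$.

\emph{Symmetric version.} For $j\le r$ let
$(Q_j)_\sigma=(\kk[\sigma]_j)^*\otimes\bigwedge^{r-j}V_{d-1}$, with the
differential dual to the degree $r$ part of the Koszul complex of
$\theta_1,\dots,\theta_{d-1}$ on $\kk[\sigma]$. The monomial basis shows
that $Q_j$ is projective. Send the generator $F$ of $Q_{r+1}$ to
evaluation at $z_F$, which is a cycle.

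If $|\sigma|<d$, the forms span $\kk[\sigma]_1$, and their combinations
that vanish on $\kk^\sigma$ make up $(V_{d-1}/\sigma)^*$. The Koszul
homology is then the exterior algebra on this space, so $Q_\sigma$
resolves $\bigwedge^r(V_{d-1}/\sigma)=W(d,r)_\sigma$. If
$|\sigma|\ge d$, the forms are a regular sequence. The only homology of
the Koszul part is then $(\kk[\Pi_\sigma]_r)^*$, at $j=r$. By
Lemma~\ref{lem:points} it is the image of $(Q_{r+1})_\sigma$.

\emph{Exterior version.} Let $q=d-r$. For $j\le r$ let
$(Q_j)_\sigma=\bigwedge^j\kk^\sigma\otimes\Sym^{r-j}V_q$. This is the
degree $r$ part of the Koszul complex of the $p_v$, $v\in\sigma$, on
$\Sym V_q$, and again $Q_j$ is projective. Send the generator $F$ of
$Q_{r+1}$ to the contraction of $\bigwedge_{v\in F}e_v$ by
$\theta_{[q]}$, where the $e_v$ are the basis vectors of $\kk^n$.

If $|\sigma|<q$, the $p_v$ are independent and $Q_\sigma$ resolves
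$\Sym^r(V_q/\sigma)$. If $|\sigma|\ge q$, they span $V_q$. The only
homology of the Koszul part is then $\bigwedge^rZ$, at $j=r$, where
$Z\subseteq\kk^\sigma$ is the zero set of $\theta_1,\dots,\theta_q$.
Extending a basis of $Z$ to a basis of $\kk^\sigma$ shows that
contraction by $\theta_{[q]}$ maps $\bigwedge^d\kk^\sigma$ onto
$\bigwedge^rZ$.

In both versions, $\kk_\Gamma\otimes Q$ therefore computes
$H_j(\Gamma;W(d,r))$ for $j\le r$. Its differential from position $r+1$
to position $r$ has rank $N_{d,r}$; in the exterior version it is, up
to sign, the transpose of multiplication by $\theta_{[q]}$. Finally,
$\sum_{j\le r}(-1)^{r-j}\dim(\kk_\Gamma\otimes Q_j)$ is the first
expression in \eqref{eq:chi} in the symmetric version and the second in
the exterior one. Hence $\chi_{d,r}=\eta_{d,r}+N_{d,r}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
The first expression in \eqref{eq:chi} gives
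$\chi_{i,r}-\chi_{i,r-1}=\chi_{i+1,r}$. By Lemmas~\ref{lem:recurrence}
and \ref{lem:euler},
\[
b_{i,r}(\Gamma)=\eta_{i+1,r}-\eta_{i,r}+\eta_{i,r-1}.
\]
Let $M$ be the image of the map in the theorem. Lemma~\ref{lem:ses}
gives an exact sequence
\[
0\to M\to H_r(\Gamma;W(i+1,r))\to H_r(\Gamma;W(i,r))
\to H_{r-1}(\Gamma;W(i,r-1))\to\cdots,
\]
which ends with $H_0(\Gamma;W(i,r))\to0$. So $\dim M$ is the same
alternating sum.
\end{proof}

We evaluate this rank with the following identity. If
$0\to X'\to X\to X''\to0$ is an exact sequence of chain complexes of
finite-dimensional spaces, then
\begin{equation}\label{eq:linalg}
\rk\bigl(H_j(X')\to H_j(X)\bigr)
=\dim X'_j-\rk\partial'_j-(\rk\partial_{j+1}-\rk\partial''_{j+1}).
\end{equation}
Indeed, the image is $\ker\partial'_j/(X'_j\cap\partial X_{j+1})$, and
$X'_j\cap\partial X_{j+1}$ is the kernel of the surjection
$\partial X_{j+1}\to\partial''X''_{j+1}$. In particular, the difference
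in parentheses is nonnegative.

\begin{remark}
The spaces $\bigwedge^r(V/\sigma)$ appear in the skeletal rigidity of
Tay, White and Whiteley \cite{TWW}, and in Ayzenberg's sheaves on
Buchsbaum posets \cite{A}. Viewing one module through several
resolutions over the Boolean lattice is in the spirit of Yanagawa
\cite{Y} and of Fl{\o}ystad's triplets of pure complexes \cite{F}.
\end{remark}

\section{Extremal and non-extremal Betti numbers}\label{sec:betti}

This section relates the iterated Betti numbers to the minimal
$\mathbb Z^n$-graded free resolution $\FF$ of $\kk[\Gamma]$. Each basis
element $e$ of $\FF$ has a squarefree degree $U(e)\subseteq[n]$. The
entry of the differential joining $e'\in\FF_{j+1}$ to $e\in\FF_j$ is a
scalar times a monomial, and it is zero unless $U(e)\subsetneq U(e')$.

For $d\le n$ put $m=n-d+r+1$ and $T_U=\Tor_m(\kk_{\up U},W(d,r))$. For
$U\subseteq U'$, the projection of codiagrams
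$\kk_{\up U}\to\kk_{\up U'}$ induces a map $T_U\to T_{U'}$. Let
$T(d,r)$ be the cochain complex with
$T(d,r)^j=\bigoplus_{e\in\FF_j}T_{U(e)}$ whose blocks are these maps
multiplied by the scalars of $\FF$. Define
\[
\kappa_{d,r}=\rk\bigl(T(d,r)^{n-d}\to T(d,r)^{n-d+1}\bigr).
\]

\begin{theorem}\label{thm:betti}
Let $1\le r\le i<n$, and put
$B_{i,r}=\sum_l\binom{l-r-1}{n-i-1}\beta_{n-i,l}(\kk[\Gamma])$. In both
versions,
\[
b_{i,r}(\Gamma)=B_{i,r}-\kappa_{i+1,r}-(\kappa_{i,r-1}-\kappa_{i,r})
\le B_{i,r},
\]
with equality if and only if $\FF$ splits at $(n-i,n-i+r)$.
\end{theorem}

The proof rests on the following description of the spaces $T_U$.

\begin{lemma}\label{lem:T}
Let $r\le d\le n$ and $W=W(d,r)$. Then $\Tor_j(\kk_{\up U},W)=0$ for
$j\ne m$, $\dim T_U=\binom{|U|-r-1}{n-d}$, and the maps $T_U\to T_{U'}$
are injective.
\end{lemma}

\begin{proof}
We use only that the $p_v$ are in general position. The codiagram
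$\kk_{\up U}$ has a projective resolution whose $j$-th term is the sum
of the $\kk_{\down([n]\setminus A)}$ over the $j$-subsets $A$ of $U$.
Indeed, at a set $\pi$ this is the augmented chain complex of the
simplex $U\setminus\pi$. So we need the homology of the complex $C(U)$
with
\[
C_j(U)=\bigoplus_{A\subseteq U,\ |A|=j}W_{[n]\setminus A},
\]
and $T_U\to T_{U'}$ is induced by $C(U)\subseteq C(U')$. We have
$C_j(U)=0$ for $j<m$, which settles the case $|U|<m$. Assume
$|U|\ge m$, and use induction on $r$.

For $r=0$, $C(U)$ is the augmented chain complex of the simplex $U$
with the terms below position $m\ge1$ deleted. Its only homology is at
position $m$ and is isomorphic to the space of boundaries at position
$m-1$. This space has dimension $\binom{|U|-1}{m-1}$ and embeds in the
corresponding space for $U'$.

For $r\ge1$, fix $v\in U$. If $v\notin\sigma$, the map
$W_\sigma\to W_{\sigma\cup v}$ is onto. Its kernel $W'_\sigma$ is zero
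for $|\sigma|\ge d-r$. Otherwise, according to the version, it is
\[
p_v\wedge\textstyle\bigwedge^{r-1}(V_{d-1}/\sigma)\cong
\bigwedge^{r-1}(V_{d-1}/(\sigma\cup v))
\quad\text{or}\quad p_v\cdot\Sym^{r-1}(V_{d-r}/\sigma).
\]
Thus $W'$ is a diagram of the form $W(d-1,r-1)$ on $[n]\setminus v$.
Now $C(U)$ is the mapping cone of a surjection from the summands with
$v\in A$ to those with $v\notin A$. It is therefore quasi-isomorphic to
the complex $C(U\setminus v)$ formed with $W'$, shifted by one, and
this is compatible with enlarging $U$. Lowering each of $n,d,r,|U|$ by
one lowers $m$ by one and preserves the binomial coefficient, so the
induction is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:betti}]
Take the component of $\FF$ in each squarefree degree and dualize. This
gives a finite exact sequence of codiagrams
$0\to\kk_\Gamma\to K^0\to K^1\to\cdots$ with
$K^j=\bigoplus_{e\in\FF_j}\kk_{\up U(e)}$. By Lemma~\ref{lem:T}, the
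spectral sequence for $\Tor(K^\bullet,W(d,r))$ has a single row. Hence
\[
H_j(\Gamma;W(d,r))\cong H^{m-j}(T(d,r)),
\]
naturally for maps between diagrams with the same $m$.

For $W(i,r-1)$ and $W(i+1,r)$ we have $m=n-i+r$, and for $W(i,r)$ it is
one larger. So Lemmas~\ref{lem:ses} and \ref{lem:T} give an exact
sequence
\begin{equation}\label{eq:Tses}
0\to T(i,r)\to T(i,r-1)\to T(i+1,r)\to0,
\end{equation}
and Theorem~\ref{thm:rank} becomes
\begin{equation}\label{eq:Trank}
b_{i,r}=\rk\bigl(H^{n-i}(T(i,r-1))\to H^{n-i}(T(i+1,r))\bigr).
\end{equation}
Since $\dim T(i+1,r)^{n-i}=B_{i,r}$, the formula and the inequality
follow from \eqref{eq:linalg} applied to the dual of \eqref{eq:Tses}.

In both $T(i,r-1)$ and $T(i+1,r)$ we have $T_U\ne0$ exactly when
$|U|\ge n-i+r$, and the maps $T_U\to T_{U'}$ are injective. So in
either complex, the differentials into and out of position $n-i$ vanish
if and only if $\FF$ splits at $(n-i,n-i+r)$. If $b_{i,r}=B_{i,r}$,
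they vanish in $T(i+1,r)$ by \eqref{eq:Trank}. Conversely, if they
vanish in both complexes, the map in \eqref{eq:Trank} is the surjection
$T(i,r-1)^{n-i}\to T(i+1,r)^{n-i}$, of rank $B_{i,r}$.
\end{proof}

\begin{corollary}
Let $j\ge1$ and $1\le r\le n-j$. If neither $\FF_j$ nor $\FF_{j+1}$ has
a basis element of degree greater than $j+r$, then
$b_{n-j,r}(\Gamma)=b^e_{n-j,r}(\Gamma)=\beta_{j,j+r}(\kk[\Gamma])$.
\end{corollary}

\begin{proof}
Here $B_{n-j,r}=\beta_{j,j+r}$, and $\FF$ splits at $(j,j+r)$ by
minimality.
\end{proof}

The corollary applies at every extremal position. Moreover,
$b_{n-j,r}\ne0$ forces $\beta_{j,j+r'}\ne0$ for some $r'\ge r$, by
Theorem~\ref{thm:betti}. So the two arrays have the same corners, and
we recover Fact~1.

\medskip\noindent{\bf Example~\ref{ex} continued.}
The ideal of $\Sigma_4$ is the product of
$\langle x_1x_2,x_1x_3,x_2x_3\rangle$ and
$\langle x_4x_5,x_4x_6,x_5x_6\rangle$. Thus $\beta_{1,4}=9$,
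$\beta_{2,5}=12$ and $\beta_{3,6}=4$ for $\kk[\Sigma_4]$, and the corner
entry is $b^{(e)}_{3,3}=4$. Next to it, $B_{3,2}=12$. The only
correction is the rank $\kappa_{4,2}$ of a $12\times12$ matrix, which
is $12$ in the symmetric version and $11$ in the exterior one. In
particular, no formula in the graded Betti numbers alone can serve for
both versions.

\medskip
The symmetric statement does not need a squarefree ideal. The next
theorem extends \cite[Thm.~5.5]{BNT}.

\begin{theorem}\label{thm:ideals}
Let $I\subsetneq S$ be a homogeneous ideal, $1\le i<n$ and $r\ge0$.
Then
$b_{i,r}(I)\le\sum_l\binom{l-r-1}{n-i-1}\beta_{n-i,l}(S/I)$, with
equality if and only if the minimal free resolution $\FF$ of $S/I$
splits at $(n-i,n-i+r)$.
\end{theorem}

\begin{proof}
Put $R_d=S/\langle\theta_1,\dots,\theta_{d-1}\rangle$, and now let
$T(d,r)$ be the part of $\Hom_S(\FF,R_d)$ of degree $-r-(n-d+1)$. A
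basis element of degree $l$ contributes a space of dimension
$\binom{l-r-1}{n-d}$. Multiplication by $\theta_i$ gives
\eqref{eq:Tses}.

Let $A=S/(J_{i-1}:\m^\infty)$. As $\theta_i$ is a nonzerodivisor on
$A$, the number $b_{i,r}(I)$ is the dimension of the kernel of
$\theta_i\colon H^1_\m(A)_{r-1}\to H^1_\m(A)_r$. Generic linear forms
are an almost regular sequence, so the higher homology of
$\FF\otimes R_i$ has finite length \cite{AH}. Its zeroth homology is
$A$ up to $\m$-torsion. Local duality over $R_i$ therefore identifies
$H^1_\m(A)_r$ with the dual of $H^{n-i}(T(i,r))$, and \eqref{eq:Trank}
follows from the long exact sequence of \eqref{eq:Tses}. Since $i<n$,
every nonzero entry of $\FF$ stays nonzero in the domains $R_i$ and
$R_{i+1}$. The rest of the proof of Theorem~\ref{thm:betti} now applies
unchanged.
\end{proof}

\section{Homology of links}\label{sec:links}

In this section we use the minimal $\mathbb Z^n$-graded free resolution
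$\PP$ of the ideal $I_{\Gamma^*}$. Say that a basis element has
\emph{type} $\sigma$ if its degree is $[n]\setminus\sigma$. By
Hochster's formula \cite[Cor.~1.40]{MS}, $\PP_j$ has
$\tb_{j-1}(\lk\sigma)$ basis elements of type $\sigma$ for each
$\sigma\in\Gamma$, and no others. By minimality, the differential sends
an element of type $\sigma$ to a combination of elements of types
$\tau\supsetneq\sigma$.

The component of $I_{\Gamma^*}$ of degree $[n]\setminus\pi$ is $\kk$
for $\pi\in\Gamma$ and zero otherwise. So replacing each basis element
of type $\sigma$ by $\kk_{\down\sigma}$ turns $\PP$ into a projective
resolution of $\kk_\Gamma$. Consequently, $H_*(\Gamma;W)$ is the
homology of the complex $\PP(W)$ with
\begin{equation}\label{eq:PW}
\PP(W)_j=\bigoplus_{\sigma\in\Gamma}W_\sigma^{\oplus\tb_{j-1}(\lk\sigma)},
\end{equation}
whose blocks are the maps $W_\sigma\to W_\tau$ multiplied by the
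scalars of $\PP$. Let $\rho_{d,r}$ be the rank of its differential from
position $r+1$ to position $r$ when $W=W(d,r)$.

\begin{theorem}\label{thm:links}
Let $1\le r\le i\le n$, and put
$L_{i,r}=\sum_{\sigma\in\Gamma}\binom{i-1-|\sigma|}{r-1}\tb_{r-1}(\lk\sigma)$.
In both versions,
\[
b_{i,r}(\Gamma)=L_{i,r}-\rho_{i,r-1}-(\rho_{i+1,r}-\rho_{i,r})\le L_{i,r},
\]
and the following are equivalent:
\begin{enumerate}
\item $b_{i,r}(\Gamma)=L_{i,r}$;
\item $\PP$ splits at $(r,n-i+r)$;
\item $\tb_{r-1}(\Gamma_{>i-r})=\sum_{|\sigma|\le i-r}\tb_{r-1}(\lk\sigma)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply $\PP(-)$ to Lemma~\ref{lem:ses}. Since
$\dim\PP(W(i,r-1))_r=L_{i,r}$, the formula and the inequality follow
from Theorem~\ref{thm:rank} and \eqref{eq:linalg}.

Put $s=i-r$. Each of the diagrams $W(i,r-1)$, $W(i+1,r)$ and $W(s+1,0)$
has surjective maps and is nonzero exactly on the sets of size at most
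$s$. So for each of them, (2) says that the differentials of $\PP(W)$
into and out of position $r$ vanish. If (1) holds, they vanish for
$W(i,r-1)$ by Theorem~\ref{thm:rank}. If (2) holds, the map of
Theorem~\ref{thm:rank} is the injection
$\PP(W(i,r-1))_r\to\PP(W(i+1,r))_r$, which gives (1).

Taking $W=W(s+1,0)$, we see that (2) holds if and only if
$\dim H_r(\Gamma;W)$ equals the right side of (3). Now use the bar
resolution of $\kk_\Gamma$, which has a summand $\kk_{\down\sigma_0}$
for each chain $\sigma_0\subsetneq\dots\subsetneq\sigma_j$ in $\Gamma$.
It identifies $H_*(\Gamma;W)$ with the homology of the order complex of
$\Gamma$ relative to $\Gamma_{>s}$. That order complex is a cone with
apex $\emptyset$, so $\dim H_r(\Gamma;W)=\tb_{r-1}(\Gamma_{>s})$.
\end{proof}

The complexes $\Gamma_{>s}$ are, up to homotopy, the higher nerves of
\cite{DDD}. The bound $L_{i,r}$ depends only on the numbers
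\[
c_{j,s}(\Gamma)=\sum_{|\sigma|=s}\tb_{j-1}(\lk\sigma)
=\beta_{j,n-s}(I_{\Gamma^*}),\qquad j\ge1,\ j+s\le i.
\]
We show that for $i\le\dim\Gamma$ no better bound in these numbers
exists.

\begin{proposition}\label{prop:sharp}
Fix $D\ge2$ and nonnegative integers $c_{j,s}$ for $j\ge1$, $s\ge0$,
$j+s<D$. There is a pure $(D-1)$-dimensional complex $\Gamma$ with
$c_{j,s}(\Gamma)=c_{j,s}$ and $b^{(e)}_{i,r}(\Gamma)=L_{i,r}$ for all
$1\le r\le i<D$.
\end{proposition}

\begin{proof}
If all $c_{j,s}$ are zero, take a simplex. Next suppose that one
$c_{j,s}$ is $1$ and the others are zero. Triangulate the product of a
$(j-1)$-sphere and a $(D-s-j)$-ball, and take the join with a simplex
on an $s$-set $A$. Faces not containing $A$ have acyclic links, and
faces properly containing $A$ have links with homology only in top
degree. So every type in $\PP$ contains $A$, and the only basis element
whose position plus size of type is less than $D$ is one element of
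type $A$ in $\PP_j$. No differential has a component on this element,
so condition (2) of Theorem~\ref{thm:links} holds for all $i<D$.

In general, glue such complexes one at a time along a facet $F$. If
$\Gamma_1\cap\Gamma_2=\down F$, there is an exact sequence
\[
0\to\kk_{\down F}\to\kk_{\Gamma_1}\oplus\kk_{\Gamma_2}
\to\kk_{\Gamma_1\cup\Gamma_2}\to0.
\]
Hence $H_*(-;W)$ is additive whenever $W_F=0$. Taking
$W=\kk_{\{\sigma\}}$ with $|\sigma|<D$ in \eqref{eq:PW} shows that the
numbers $c_{j,s}$ are additive. By Theorem~\ref{thm:rank}, so are the
numbers $b^{(e)}_{i,r}$ with $1\le r\le i<D$.
\end{proof}

\begin{remark}
The same complexes show that Theorem~\ref{thm:betti} is sharp. If
$\Gamma^*$ is one of them, then $\FF_j$ is the $(j-1)$-st term of its
resolution $\PP$. Condition (2) for $\Gamma^*$ then gives
$b^{(e)}_{i,r}(\Gamma)=B_{i,r}$ for $n-D\le r\le i\le n-2$.
\end{remark}

\section{Where the two versions agree}\label{sec:compare}

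We end by comparing the symmetric and exterior numbers, so the
superscript $e$ is now restored. Put $\delta_{d,r}=N_{d,r}-N^e_{d,r}$.
By Lemma~\ref{lem:recurrence},
\begin{equation}\label{eq:difference}
b_{i,r}-b^e_{i,r}=\delta_{i,r}-\delta_{i,r-1}-\delta_{i+1,r}
\qquad(1\le r\le i).
\end{equation}

A face $\sigma$ of a pure $(D-1)$-dimensional complex is
\emph{nonsingular} if $\tb_{j-1}(\lk\sigma)=0$ for $j<D-|\sigma|$. The
complex is \emph{Buchsbaum} if all nonempty faces are nonsingular, and
has \emph{isolated singularities} if all faces with at least two
vertices are. The \emph{pure skeleta} of $\Gamma$ are the complexes
generated by its faces of a fixed size.

\begin{theorem}\label{thm:buchsbaum}
If $\Gamma$ is Buchsbaum, or if all its pure skeleta are Buchsbaum,
then $b_{i,r}(\Gamma)=b^e_{i,r}(\Gamma)$ for all $0\le r\le i$. If
$\Gamma$ is Buchsbaum of dimension $D-1$ with $h$-vector $(h_r)$, then
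for $r\ge1$
\begin{align*}
b^{(e)}_{i,r}&=\tbinom{i-1}{r-1}\tb_{r-1}(\Gamma)\qquad(r\le i<D),\\
b^{(e)}_{D,r}&=h_r-\tbinom{D-1}r\tb_{r-1}(\Gamma)
+\tbinom Dr\sum_{j=1}^{r-1}(-1)^{r-1-j}\tb_{j-1}(\Gamma)\qquad(r\le D).
\end{align*}
\end{theorem}

\begin{proof}
Let $\Gamma$ be Buchsbaum, and let $j\le r\le d\le D$. A basis element
of $\PP_j$ of type $\sigma\ne\emptyset$ has $|\sigma|=D-j\ge d-r$, so
$W^{(e)}(d,r)_\sigma=0$. Thus only the type $\emptyset$ contributes to
\eqref{eq:PW} in positions $j\le r$. By minimality, no differential has
a component on this type. Lemma~\ref{lem:euler} gives, in both
versions,
\[
N^{(e)}_{d,r}=\chi_{d,r}-\tbinom{d-1}r\sum_{j=1}^r(-1)^{r-j}\tb_{j-1}(\Gamma).
\]
For $d>D$ both ranks are zero. Since $\chi_{D,r}-\chi_{D,r-1}=h_r$, the
stated formulas follow from Lemma~\ref{lem:recurrence} and Pascal's
rule.

For any complex, $\delta_{d,r}$ depends only on the pure skeleton
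generated by the faces of size $d$. If all these are Buchsbaum, then
every $\delta_{d,r}$ vanishes, and \eqref{eq:difference} applies.
\end{proof}

\begin{remark}
Conjecture~7.8 of \cite{BNT} adds that $I_{\Delta(\Gamma)}$ and
$I_{\Delta^e(\Gamma)}$ should then have the same graded Betti numbers.
That clause is false. In characteristic zero, the two shiftings of the
Buchsbaum complex $K_{3,3}$ consist of the edges
$12,13,14,15,16,23,24,25$ together with $26$ (symmetric) or $34$
(exterior); see \cite{K02,Mu}. Their ideals have four and five minimal
cubic generators.
\end{remark}

\begin{theorem}\label{thm:positions}
Let $0\le r\le i$. The equality $b_{i,r}=b^e_{i,r}$ holds for all
complexes if and only if $r\in\{0,1,i\}$. The inequality
$b_{i,r}\le b^e_{i,r}$ holds for all complexes if and only if
$r\in\{0,1,i-1,i\}$.
\end{theorem}

\begin{proof}
The terms of \eqref{eq:PW} have the same dimensions in the two
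versions. Lemma~\ref{lem:euler} therefore gives
$\delta_{d,r}=\rho_{d,r}-\rho^e_{d,r}$. If $r\le1$, the two diagrams
coincide. If $d-r\le1$, they vanish on nonempty sets and both ranks are
zero. In these cases $\delta_{d,r}=0$.

If $d-r=2$, each diagram consists of an $(r+1)$-dimensional space at
$\emptyset$ and one nonzero functional on it for each vertex. In the
symmetric version the functionals $\omega\mapsto\omega\wedge p_v$ on
$\bigwedge^rV_{r+1}$ are generic. The exterior matrix is thus a
specialization of the symmetric one, and $\delta_{d,d-2}\ge0$. Both
``if'' statements now follow from \eqref{eq:difference} and the
description of $b^{(e)}_{i,0}$.

For the converses, consider $\Sigma_D$. Its pure skeleta other than the
top one are skeleta of a simplex, so $\delta_{d,r}=0$ for $d\ne D$. By
\eqref{eq:example} and the first paragraph, $\delta_{D,r}$ is $1$ for
$r=D-2$ and $0$ otherwise. Taking $D=r+2\ge4$, we find that $b-b^e$
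equals $-1$ at $(r+1,r)$ and $+1$ at $(r+2,r)$.

Finally, coning with a vertex $w$ leaves the generators of
$I_{\Gamma^*}$ unchanged and replaces each type $\sigma$ by
$\sigma\cup w$. The spaces $W^{(e)}(d+1,r)_{\sigma\cup w}$ form the
diagram $W^{(e)}(d,r)$ of a generic configuration in the quotient by
$p_w$. So $\delta_{d+1,r}$ of the cone equals $\delta_{d,r}$ of the
base. Iterated cones over $\Sigma_{r+2}$ therefore give
$b_{i,r}<b^e_{i,r}$ for every $i\ge r+1$, and $b_{i,r}>b^e_{i,r}$ for
every $i\ge r+2$.
\end{proof}

The proof shows that $\delta_{d,r}=0$ for $d\le3$, so the two triangles
agree for every complex of dimension at most two. In all higher
dimensions, singular vertices are enough to separate them.

\begin{proposition}\label{prop:isolated}
For every $D\ge4$ there is a pure $(D-1)$-dimensional complex with
isolated singularities and $b^e_{D,D-1}=b_{D,D-1}+1$.
\end{proposition}

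\begin{proof}
Let $n=D+2$. For each pair $\sigma\subseteq[n]$ put
\[
A_\sigma=\{\pi\subseteq[n]:|\pi\cup\sigma|\le D-1\}\subseteq\Sigma_D.
\]
This is the join of an edge and a skeleton of a simplex, so it is
Cohen--Macaulay of dimension $D-2$. Form $\Gamma$ from $\Sigma_D$ by
attaching a cone $w_\sigma*A_\sigma$ with a new apex for each $\sigma$.
Then $\Gamma$ is pure of dimension $D-1$.

A face containing $w_\sigma$ has the same link as in the
Cohen--Macaulay complex $w_\sigma*A_\sigma$, so it is nonsingular. Let
$\pi\subseteq[n]$ with $2\le|\pi|\le D-1$, put $a=D-1-|\pi|$, and
choose a pair $\sigma\subseteq\pi$. The link of $\pi$ contains the cone
with apex $w_\sigma$ over the full $(a-1)$-skeleton on
$[n]\setminus\pi$. It is obtained from this cone by attaching
$a$-simplices, and cones over Cohen--Macaulay subcomplexes of dimension
$a-1$. So it has reduced homology only in degree $a$, and $\Gamma$ has
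isolated singularities.

The diagram $W=W^{(e)}(D,D-2)$ vanishes on sets of size at least two.
In $A_\sigma$ and in $w_\sigma*A_\sigma$, the link of every smaller
face is a cone. By \eqref{eq:PW}, both complexes have zero homology
with coefficients in $W$. The Mayer--Vietoris sequence then gives
$H_*(\Gamma;W)\cong H_*(\Sigma_D;W)$. By Lemma~\ref{lem:euler},
$\delta_{D,D-2}$ is the same for $\Gamma$ as for $\Sigma_D$, namely
$1$. Since $\delta_{D,D-1}=\delta_{D+1,D-1}=0$, the claim follows from
\eqref{eq:difference}.
\end{proof}

The complexes just constructed are not pseudomanifolds, and we leave
the following question open.

\begin{question}
Does $b_{i,r}(\Gamma)=b^e_{i,r}(\Gamma)$ hold for every normal
pseudomanifold $\Gamma$?
\end{question}

\end{document}
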